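\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Kor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Um}{\mathit{Um}}
\newcommand{\eps}{\varepsilon}

\title{Bounded reduction of unimodular rows and of Chevalley groups over Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R$ be a commutative Noetherian ring of dimension $d$ and let $n \geq 3$. We prove that two elementarily equivalent unimodular rows of length $n$ over $R$ differ by at most $60(n+2d)$ elementary operations, and that this is optimal up to a constant factor. We deduce that every element of an elementary Chevalley group of irreducible type and rank $\geq 2$ over $R$ is the product of a single element of a fixed long root $SL_{2}$ and a number of root elements which is linear in $d$. This solves the problem of bounded reduction over finite-dimensional Noetherian rings for all subsystems containing a long root: bounded reduction holds exactly when surjective stability for $K_{1}$ holds.
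\end{abstract}

\tableofcontents

\section{Introduction}

Many theorems of classical algebraic $K$-theory assert that a unimodular row or an invertible matrix over a commutative ring $R$ can be simplified by elementary operations, and one would like to know whether the number of operations can be bounded independently of the row or matrix. Carter and Keller proved in \cite{CK} that a bounded number suffices to reduce any matrix in $SL_{n}(R)$, $n \geq 3$, to the identity if $R$ is the ring of integers of a number field. On the other hand, van der Kallen showed in \cite{vdK} that there is no such bound for $R = \mathbb{C}[x]$. The problem of \emph{bounded reduction} (cf. the introductions of \cite{G1} and \cite{G2}) asks for what remains true. Given a root system $\Phi$ and a subsystem $\Delta$, for which rings $R$ can every element of the Chevalley group $G(\Phi,R)$ be moved into $G(\Delta,R)$ by a bounded number of root elements? An obvious necessary condition is surjective stability, i.e. the surjectivity of $K_{1}(\Delta,R) \rightarrow K_{1}(\Phi,R)$. For $SL_{n-1} \subset SL_{n}$, the problem amounts to counting the operations needed to transform one unimodular row into another.

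Positive answers are known for two classes of rings. The first consists of rings whose dimension or stable rank is small compared with the rank of $\Phi$. Here the proofs of the stability theorems of Stein and Plotkin yield bounds (cf. \cite{Ste}, \cite{Pl} and the discussion in \cite{KPV}). The second consists of polynomial rings over rings of small dimension. They were treated by Vaserstein for linear and symplectic groups in \cite{V2} and by Gvozdevsky for orthogonal groups and for groups of types $E_{6}$ and $E_{7}$ in \cite{G1} and \cite{G2}. In this paper, we treat all Noetherian rings of finite dimension, with no relation between the dimension and the rank.

It is helpful to recall how polynomial rings are handled. The method is a quantitative form of Suslin's elementary proof of Serre's conjecture (cf. \cite[Chapter III]{L}). For a unimodular row $u$ over $B[T]$, where $B$ is itself a polynomial ring, it has four steps:

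\begin{itemize}
\item[1)] After a few elementary operations and a change of variables, one entry of $u$ is monic in $T$.
\item[2)] Thanks to the monic entry, the ideals generated by suitable subrows contain many elements $r$ of $B$.
\item[3)] The values of $u$ at two points which are congruent modulo a high power of such an $r$ differ by boundedly many operations.
\item[4)] A partition of unity, whose length is controlled by the dimension, eliminates $T$. One then continues with the next variable.
\end{itemize}

Over a general ring there is no variable to eliminate, so that 1) has no meaning. Our main idea is to create a variable. We show that every $g \in E_{n}(R)$, however long it is as a word in elementary matrices, is joined to the identity by a polynomial path $\eps(T)$ whose leading coefficient is $diag(1,0,...,0)$. The length of $g$ is absorbed into the degree of $\eps$, and the degree plays no role in 2), 3) and 4). For a unimodular row $v$, the row $v\eps(T)$ need not have a monic entry, so we move it together with an auxiliary row which does. This leads to the following result (cf. Theorem \ref{Rows} and Proposition \ref{Lower}):

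\bigskip\noindent
\textbf{Theorem 1.} Let $R$ be a Noetherian ring of dimension $d$ and let $n \geq 3$. If $v,w \in \Um_{n}(R)$ lie in the same $E_{n}(R)$-orbit, then $v$ can be transformed into $w$ by at most $60(n+2d)$ elementary operations. For $R = \mathbb{Q}[x_{1},...,x_{d}]$, there are such rows which need more than $(n+d)/3$ operations.

\bigskip
The cases $n=3,4$ of this theorem already control all Chevalley groups. We denote by $E(\Phi,R)^{\leq L}$ the set of products of at most $L$ root elements and by $G_{\gamma}(R)$ the copy of $SL_{2}(R)$ attached to a root $\gamma$. We obtain (cf. Theorem \ref{Chevalley}):

\bigskip\noindent
\textbf{Theorem 2.} Let $\Phi$ be an irreducible root system of rank $\geq 2$ and let $\gamma$ be a long root. There is a constant $C(\Phi)$ such that
\[
E(\Phi,R) \subset G_{\gamma}(R) \cdot E(\Phi,R)^{\leq C(\Phi)(d+1)}
\]
for every Noetherian ring $R$ of dimension $d$.

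\bigskip
Thus van der Kallen's phenomenon is always concentrated in a single $2 \times 2$-matrix. It follows at once that the obvious necessary condition for bounded reduction is sufficient (cf. Corollary \ref{Reduction}):

\bigskip\noindent
\textbf{Theorem 3.} Let $\Phi$ and $R$ be as in Theorem 2 and let $\Delta \subset \Phi$ be a subsystem containing a long root. Then bounded reduction from $G(\Phi,R)$ to $G(\Delta,R)$ holds if and only if $K_{1}(\Delta,R) \rightarrow K_{1}(\Phi,R)$ is surjective. In this case, $C(\Phi)(d+1)$ root elements suffice.

\bigskip
Van der Kallen's example shows that $K_{1}$ does not commute with infinite products of one-dimensional rings. Orbit sets of unimodular rows behave better (cf. Corollary \ref{Products}):

\bigskip\noindent
\textbf{Theorem 4.} For $n \geq 3$, the functor $R \mapsto \Um_{n}(R)/E_{n}(R)$ commutes with arbitrary products of Noetherian rings of bounded dimension.

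\bigskip
There are several results of a similar flavour in other settings. For rings of continuous and of holomorphic functions, bounds in terms of the dimension of the underlying space are due to Vaserstein \cite{V1} and to Ivarsson and Kutzschebauch \cite{IK}; there the factor from $SL_{2}$ is not needed. Stepanov bounded the length of commutators in Chevalley groups over arbitrary rings in \cite{Stp}. We do not decide whether groups such as $SL_{3}(\mathbb{Z}[x])$ are boundedly generated by elementary matrices (cf. \cite{Sh}). By Theorem 2, questions of this kind only concern the elements of one root subgroup $SL_{2}$.

Section \ref{2.1} contains the matrix identities which take the place of 3). In Section \ref{2.2}, we construct the paths $\eps(T)$ and prove the general position statement which takes the place of 2). Section \ref{2.3} collects the facts on Chevalley groups that we use, together with two lemmas for passing from one root system to another. The four theorems above are proven in Section \ref{3}.

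\section{Preliminaries}\label{Preliminaries}

All rings are commutative with $1$. Dimension means Krull dimension, and the zero ring has dimension $-\infty$. Throughout the paper, $n \geq 3$ is an integer.

Elements of $R^{n}$ are rows, $e_{1},...,e_{n}$ is the standard basis and matrices act on the right. A row is unimodular if its entries generate the unit ideal, and $\Um_{n}(R)$ is the set of such rows. The elementary matrices are the matrices $e_{ij}(c) = 1 + c\,e_{i}^{t}e_{j}$ with $i \neq j$ and $c \in R$. They generate the group $E_{n}(R)$, and we write $E_{n}(R)^{\leq L}$ for the set of products of at most $L$ of them. An elementary operation on a row is the multiplication by an elementary matrix.

For $v,p \in R^{n}$, we denote by $I(v,p)$ the ideal generated by the minors $v_{i}p_{j}-v_{j}p_{i}$. Note that $I(vg,pg) = I(v,p)$ for all $g \in GL_{n}(R)$.

\subsection{Transvections}\label{2.1}

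For a column $y$ of length $n$, we let $\mathcal{K}(y) \subset R^{n}$ be the submodule generated by the rows $y_{j}e_{i}-y_{i}e_{j}$. Every $\omega \in \mathcal{K}(y)$ satisfies $\omega y = 0$. For all $p,q \in R^{n}$, we have
\begin{equation}\label{Koszul}
(py)q-(qy)p = \sum_{i,j} p_{j}q_{i}(y_{j}e_{i}-y_{i}e_{j}) \in \mathcal{K}(y).
\end{equation}

\begin{Def}
A transvection is a matrix of the form $1+y\omega$, where $y$ is a column and $\omega \in \mathcal{K}(y)$.
\end{Def}

The first lemma is the computation behind Suslin's normality theorem (cf. \cite{Su}). We include it in order to count the factors.

\begin{Lem}\label{Count}
Every transvection lies in $E_{n}(R)^{\leq 12(n-1)}$.
\end{Lem}

\begin{proof}
Every pair $\{i,j\}$ misses one of the indices $1,2,3$. Hence any $\omega \in \mathcal{K}(y)$ is a sum $\omega^{(1)}+\omega^{(2)}+\omega^{(3)}$ of elements of $\mathcal{K}(y)$ such that the $k$-th entry of $\omega^{(k)}$ is zero. The matrix $1+y\omega$ is the product of the three matrices $1+y\omega^{(k)}$.

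So assume that $\omega y = 0$ and $\omega_{k} = 0$, and let $\tilde{y} = y-y_{k}e_{k}^{t}$. Then $\omega\tilde{y}$, $\omega e_{k}^{t}$ and $e_{k}\tilde{y}$ all vanish, and therefore
\[
1+y\omega = (1+\tilde{y}e_{k})(1+e_{k}^{t}\omega)(1-\tilde{y}e_{k})(1+(y_{k}-1)e_{k}^{t}\omega).
\]
Each of the four factors is a product of $n-1$ elementary matrices.
\end{proof}

The next lemma compares two nearby rows with the help of a third row. It is a coordinate-free relative of the computations with the matrices $\mu(u,s,v)$ in \cite{V2} and \cite{G1}.

\begin{Lem}\label{Companion}
Let $v,v',p \in R^{n}$ and $r,s \in R$. Assume that $r \in I(v,p) \cap I(v',p)$ and that $v' \equiv v \bmod r^{3}s$. Then $v' = v\tau\tau'$ for two transvections $\tau,\tau'$ which are congruent to the identity modulo $s$.
\end{Lem}

\begin{proof}
The column $p_{j}e_{i}^{t}-p_{i}e_{j}^{t}$ has product $v_{i}p_{j}-v_{j}p_{i}$ with $v$ and product $0$ with $p$. Taking linear combinations, we find a column which has product $r$ with $v$ and product $0$ with $p$. By symmetry, there is also one which has product $0$ with $v$ and product $r$ with $p$. Their sum $z$ satisfies $vz = pz = r$. In the same way, we find a column $y$ with $v'y = r$ and $py = 0$.

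Write $v' = v+r^{3}s\delta$ with $\delta \in R^{n}$ and set $c = \delta z$. By (\ref{Koszul}), we have
\[
r\delta-cp = (pz)\delta-(\delta z)p \in \mathcal{K}(z), \qquad rp = (v'y)p-(py)v' \in \mathcal{K}(y).
\]
Hence $\tau = 1+rs\,z(r\delta-cp)$ and $\tau' = 1+rsc\,yp$ are transvections, and they are congruent to the identity modulo $s$. We compute
\[
v\tau = v+r^{2}s(r\delta-cp) = v'-r^{2}sc\,p.
\]
This row has product $r$ with $y$, so that $v\tau\tau' = v\tau+r^{2}sc\,p = v'$.
\end{proof}

Applying the lemma twice, we can follow a row along a polynomial path at a cost which does not depend on the degree of the path:

\begin{Prop}\label{Step}
Let $\eps \in GL_{n}(R[T])$ and $v,a \in R^{n}$, and let $p \in R[T]^{n}$ be a row with last entry $1$. Assume that $r \in R$ lies both in the ideal $I(v,a)$ of $R$ and in the ideal $I(a\eps,p)$ of $R[T]$. If $b,b' \in R$ are congruent modulo $r^{6}$, then there are transvections $\tau_{1},...,\tau_{5}$ over $R$ such that
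\[
v\eps(b') = v\eps(b)\tau_{1}\tau_{2}\tau_{3}\tau_{4}\tau_{5}.
\]
\end{Prop}

\begin{proof}
We move the rows $p$, $a\eps$ and $v\eps$ one after the other. The row $p(b')-p(b)$ has last entry $0$, so it lies in $\mathcal{K}(e_{n}^{t})$. Hence $\tau_{1} = 1+e_{n}^{t}(p(b')-p(b))$ is a transvection. It is congruent to the identity modulo $r^{6}$ and satisfies $p(b)\tau_{1} = p(b')$.

The rows $a\eps(b)\tau_{1}$ and $a\eps(b')$ are congruent modulo $r^{6}$. Evaluating the relation $r \in I(a\eps,p)$ at $b$ and at $b'$, we see that $r$ lies in
\[
I(a\eps(b)\tau_{1},p(b')) = I(a\eps(b),p(b)) \quad \text{and in} \quad I(a\eps(b'),p(b')).
\]
Lemma \ref{Companion}, applied with the third row $p(b')$ and with $s = r^{3}$, gives transvections $\tau_{2},\tau_{3}$ which are congruent to the identity modulo $r^{3}$ and such that $\sigma = \tau_{1}\tau_{2}\tau_{3}$ satisfies $a\eps(b)\sigma = a\eps(b')$.

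Now the rows $v\eps(b)\sigma$ and $v\eps(b')$ are congruent modulo $r^{3}$. Both ideals
\[
I(v\eps(b)\sigma,a\eps(b')) = I(v\eps(b)\sigma,a\eps(b)\sigma) \quad \text{and} \quad I(v\eps(b'),a\eps(b'))
\]
are equal to $I(v,a)$ and thus contain $r$. Lemma \ref{Companion}, applied with the third row $a\eps(b')$ and with $s = 1$, gives $\tau_{4}$ and $\tau_{5}$.
\end{proof}

\subsection{Dominant paths}\label{2.2}

For an arbitrary path $\eps$, the ideal $I(a\eps,p)$ may contain no non-zero constant. We now construct paths for which Proposition \ref{Step} applies to many elements $r$. Let $D = diag(1,0,...,0)$.

\begin{Def}
An $n \times n$-matrix over $R[T]$ is called dominant if, for some $k \geq 1$, it is the sum of $T^{k}D$ and a matrix whose entries have degree $<k$.
\end{Def}

Since $D^{2} = D$, products of dominant matrices are dominant. For $2 \times 2$-matrices, this fact is familiar from continued fractions and underlies Cazanave's addition of pointed rational functions (cf. \cite{C}).

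\begin{Lem}\label{Dominant}
For every $g \in E_{n}(R)$, there is a dominant matrix $\eps \in E_{n}(R[T])$ with $\eps(0) = 1$ and $\eps(1) = g$.
\end{Lem}

\begin{proof}
By the remark above, we may assume that $g = e_{ij}(c)$. We set
\[
Q = T^{2}-T, \qquad W = e_{12}(Q)e_{21}(Q), \qquad \eps = W e_{ij}(cT) W.
\]
As $W(0) = W(1) = 1$, we have $\eps(0) = 1$ and $\eps(1) = g$. The entries of $W-Q^{2}D$ have degree $\leq 2$, and $De_{ij}(cT)D = D$. Hence the entries of $\eps-Q^{4}D$ have degree $\leq 4+1+2 = 7$. Since $Q^{4}$ is monic of degree $8$, the matrix $\eps$ is dominant.
\end{proof}

We also need the standard general position argument from the proof of Bass's stable range theorem:

\begin{Lem}\label{Avoidance}
Let $B$ be a Noetherian ring of dimension $\leq e$ and let $(c_{1},...,c_{k},c)$ be a unimodular row over $B$. Then there are $\lambda_{1},...,\lambda_{k} \in B$ such that
\[
\dim B/\langle c_{1}-\lambda_{1}c,...,c_{k}-\lambda_{k}c \rangle \leq e-k.
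\]
\end{Lem}

\begin{proof}
Let $J_{i} = \langle c_{1}-\lambda_{1}c,...,c_{i}-\lambda_{i}c \rangle$ and $J_{0} = 0$. We choose the $\lambda_{i}$ successively in such a way that every prime ideal which contains $J_{i}$ but not $c$ has height $\geq i$. Let $\mathfrak{p}_{1},...,\mathfrak{p}_{l}$ be those minimal primes over $J_{i-1}$ which do not contain $c$. They are pairwise incomparable, so there is an element $\lambda_{i}$ which lies in $\mathfrak{p}_{j}$ if and only if $c_{i} \notin \mathfrak{p}_{j}$. Then $c_{i}-\lambda_{i}c$ lies in no $\mathfrak{p}_{j}$. A prime which contains $J_{i}$ but not $c$ therefore contains some $\mathfrak{p}_{j}$ properly and has height $\geq i$. Finally, no prime contains both $J_{k}$ and $c$, so all primes over $J_{k}$ have height $\geq k$.
\end{proof}

\begin{Prop}\label{Position}
Let $R$ be a Noetherian ring, let $v \in \Um_{n}(R)$ and let $\eps \in GL_{n}(R[T])$ be dominant. Let $J \subset R$ be an ideal with $\dim R/J \leq e$. Then there are a row $a \in R^{n}$ and a row $p \in R[T]^{n}$ with last entry $1$ such that the ideal $\mathfrak{a} = I(v,a) \cap I(a\eps,p)$ of $R$ satisfies
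\[
\dim R/(J+\mathfrak{a}) \leq e-(n-2).
\]
\end{Prop}

\begin{proof}
By Lemma \ref{Avoidance}, applied to $R/J$, there are $a_{2},...,a_{n} \in R$ such that the quotient of $R/J$ by the elements $v_{i}-a_{i}v_{1}$ has dimension $\leq e-(n-1)$. We set $a = (1,a_{2},...,a_{n})$. The elements $v_{i}-a_{i}v_{1}$ lie in $I(v,a)$, so that
\begin{equation}\label{First}
\dim R/(J+I(v,a)) \leq e-(n-1).
\end{equation}

The row $u = a\eps$ is unimodular. Its first entry $u_{1}$ is monic, because $\eps$ is dominant and $aD = e_{1}$. Hence $B = (R/J)[T]/\langle u_{1} \rangle$ is finite over $R/J$ and has dimension $\leq e$. We apply Lemma \ref{Avoidance} to the unimodular row $(u_{2},...,u_{n})$ over $B$ and obtain $\lambda_{2},...,\lambda_{n-1} \in R[T]$ such that the quotient of $B$ by the elements $u_{i}-\lambda_{i}u_{n}$ has dimension $\leq e-(n-2)$. We set $p = (0,\lambda_{2},...,\lambda_{n-1},1)$ and $I' = I(u,p)$. This ideal contains $u_{1}$ and all $u_{i}-\lambda_{i}u_{n}$, so $R[T]/(I'+JR[T])$ has dimension $\leq e-(n-2)$.

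Since $I'$ contains a monic polynomial, the extension $R/(I' \cap R) \subset R[T]/I'$ is integral. By lying over and going up, every chain of primes of $R$ containing $J+(I' \cap R)$ lifts to a chain of primes of $R[T]$ containing $I'+JR[T]$. Therefore
\begin{equation}\label{Second}
\dim R/(J+(I' \cap R)) \leq e-(n-2).
\end{equation}
A prime containing $\mathfrak{a}$ contains $I(v,a)$ or $I' \cap R$, so the claim follows from (\ref{First}) and (\ref{Second}).
\end{proof}

\subsection{Chevalley groups}\label{2.3}

Let $\Phi$ be a reduced irreducible root system. If all roots have the same length, we call them long. We denote by $G(\Phi,-)$ the simply connected Chevalley--Demazure group scheme of type $\Phi$ over $\mathbb{Z}$ and by $x_{\alpha}(c)$, $\alpha \in \Phi$, $c \in R$, the root elements of $G(\Phi,R)$. They generate the elementary subgroup $E(\Phi,R)$, and $K_{1}(\Phi,R) = G(\Phi,R)/E(\Phi,R)$. As in the introduction, $E(\Phi,R)^{\leq L}$ is the set of products of at most $L$ root elements.

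For each root $\alpha$, we let $G_{\alpha}(R)$ be the image of the associated homomorphism $SL_{2}(R) \rightarrow G(\Phi,R)$. We denote by $\tilde{E}(\Phi,R)$ the subgroup generated by all the $G_{\alpha}(R)$; it contains $E(\Phi,R)$. Every element $w$ of the Weyl group has a representative which is a product of elements of the groups $G_{\alpha}(R)$ with $\alpha$ simple. Conjugation by this representative permutes the root elements and maps $G_{\gamma}(R)$ onto $G_{w\gamma}(R)$. In particular, $\tilde{E}(\Phi,R)$ is generated by the groups $G_{\alpha}(R)$ with $\alpha$ simple.

The following known results will only be used for root systems of rank $2$.

\begin{Thm}\label{Known}
Let $\Phi$ be irreducible of rank $\geq 2$ and let $P$ be a polynomial ring in finitely many variables over $\mathbb{Z}$.
\begin{itemize}
\item[a)] Finitely generated projective $P$-modules are free.
\item[b)] We have $G(\Phi,P) = E(\Phi,P)$.
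\item[c)] For every ring $R$, the subgroup $E(\Phi,R)$ is normal in $G(\Phi,R)$.
\end{itemize}
\end{Thm}

\begin{proof}
Part a) is the Quillen--Suslin theorem (cf. \cite[Chapter V]{L}). Part b) is proven by Stavrova in \cite{Sta}; the linear and symplectic cases go back to \cite{Su} and \cite{GMV}. Part c) is Taddei's theorem \cite{Tad}, due to Suslin \cite{Su} in the linear case.
\end{proof}

Our first lemma transports bounds from a group to a smaller group with the same orbit. Its model is the comparison of linear and symplectic elementary orbits in \cite{SV}. Obtaining a bound from a generic element is a standard device (cf. \cite{Stp}).

\begin{Lem}\label{Transfer}
Let $\Phi$ and $\Psi$ be irreducible of rank $\geq 2$ and let $\rho: G(\Phi,-) \rightarrow G(\Psi,-)$ be a homomorphism over $\mathbb{Z}$. Let $X$ be a scheme with a right action of $G(\Psi,-)$ and let $o \in X(\mathbb{Z})$. Assume that $G(\Phi,P)$ acts transitively on $X(P)$, via $\rho$, for every polynomial ring $P$ in finitely many variables over $\mathbb{Z}$. Then there is a constant $C$ such that
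\[
o \cdot E(\Psi,R)^{\leq L} \subset o \cdot E(\Phi,R)^{\leq CL}
\]
for all rings $R$ and all $L \geq 0$.
\end{Lem}

\begin{proof}
We first note that $o \cdot E(\Psi,A) \subset o \cdot E(\Phi,A)$ for every ring $A$. Indeed, after replacing the parameters in a product of root elements by indeterminates, we may assume that $A$ is a polynomial ring over $\mathbb{Z}$. The inclusion then follows from the transitivity and from Theorem \ref{Known} b).

Now let $A$ be the polynomial ring in one variable $t$ over the coordinate ring of $G(\Phi,-)$ and let $h \in G(\Phi,A)$ be the tautological element. Let $\alpha \in \Psi$. By Theorem \ref{Known} c), the element $\rho(h)x_{\alpha}(t)\rho(h)^{-1}$ lies in $E(\Psi,A)$. Hence it sends $o$ to $o \cdot \sigma$ for some $\sigma \in E(\Phi,A)$. This means that
\[
(o \cdot h) \cdot x_{\alpha}(t) = (o \cdot h) \cdot \sigma_{\alpha}, \qquad \text{where } \sigma_{\alpha} = h^{-1}\sigma h.
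\]
Again by Theorem \ref{Known} c), we have $\sigma_{\alpha} \in E(\Phi,A)$. We choose $C$ such that the finitely many elements $\sigma_{\alpha}$ all lie in $E(\Phi,A)^{\leq C}$. By specialization, we obtain
\[
(o \cdot g) \cdot x_{\alpha}(c) \in (o \cdot g) \cdot E(\Phi,R)^{\leq C}
\]
for all $g \in G(\Phi,R)$, $\alpha \in \Psi$ and $c \in R$. The lemma follows by induction on $L$.
\end{proof}

We now fix a ring $R$ and a set $\Pi$ of simple roots. Let $U^{+}$ and $U^{-}$ be the subgroups generated by the root elements of the positive and of the negative roots. Each of their elements is a product of $|\Phi|/2$ root elements. For $J \subset \Pi$, let $\Phi_{J}$ be the subsystem spanned by $J$ and let $\tilde{E}_{J}$ be the subgroup generated by the $G_{\alpha}(R)$ with $\alpha \in \Phi_{J}$. We let $U_{J}^{\pm}$ (resp. $V_{J}^{\pm}$) be the subgroup of $U^{\pm}$ generated by its root elements for the roots inside (resp. outside) $\Phi_{J}$. The Levi decomposition shows that $U^{\pm} = U_{J}^{\pm}V_{J}^{\pm}$ and that $\tilde{E}_{J}$ normalizes both $V_{J}^{+}$ and $V_{J}^{-}$. Consequently,
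\begin{equation}\label{Levi}
(U^{+}U^{-})^{m} = (U_{J}^{+}U_{J}^{-})^{m}(V_{J}^{+}V_{J}^{-})^{m} = (V_{J}^{+}V_{J}^{-})^{m}(U_{J}^{+}U_{J}^{-})^{m}
\end{equation}
for all $m \geq 1$. The next lemma is Tavgen's rank reduction argument (cf. \cite{Tav}), modified so as to allow one factor of unbounded length.

\begin{Lem}\label{Rank}
Let $\alpha,\beta \in \Pi$ be distinct and let $J = \Pi \setminus \{\alpha\}$ and $K = \{\alpha,\beta\}$. If $\tilde{E}_{K} \subset G_{\beta}(R)(U_{K}^{+}U_{K}^{-})^{m}$, then $\tilde{E}(\Phi,R) = \tilde{E}_{J}(U^{+}U^{-})^{m}$.
\end{Lem}

\begin{proof}
The set $Y = \tilde{E}_{J}(U^{+}U^{-})^{m}$ contains the identity and is contained in $\tilde{E}(\Phi,R)$. So it suffices to show that it is stable under right multiplication by $\tilde{E}_{J}$ and by $G_{\alpha}(R)$. By (\ref{Levi}), we have $Y = \tilde{E}_{J}(V_{J}^{+}V_{J}^{-})^{m}$, and hence $Y\tilde{E}_{J} = Y$. Using (\ref{Levi}) for $K$, we find
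\begin{align*}
(U^{+}U^{-})^{m}G_{\alpha}(R) &\subset (V_{K}^{+}V_{K}^{-})^{m}\tilde{E}_{K} \\
&\subset (V_{K}^{+}V_{K}^{-})^{m}G_{\beta}(R)(U_{K}^{+}U_{K}^{-})^{m} = G_{\beta}(R)(U^{+}U^{-})^{m}.
\end{align*}
Since $G_{\beta}(R) \subset \tilde{E}_{J}$, this gives $YG_{\alpha}(R) \subset Y$.
\end{proof}

\section{Results}\label{3}

We begin with unimodular rows, for which Sections \ref{2.1} and \ref{2.2} contain all that is needed.

\begin{Thm}\label{Rows}
Let $R$ be a Noetherian ring of dimension $\leq d$ and let $n \geq 3$. Then
\[
v \cdot E_{n}(R) = v \cdot E_{n}(R)^{\leq 60(n+2d)}
\]
for every $v \in \Um_{n}(R)$.
\end{Thm}

\begin{proof}
Let $g \in E_{n}(R)$. By Lemma \ref{Dominant}, there is a dominant $\eps \in E_{n}(R[T])$ with $\eps(0) = 1$ and $\eps(1) = g$. Let $m = \lfloor d/(n-2) \rfloor+1$. Starting with $J = 0$, we apply Proposition \ref{Position} $m$ times. We obtain rows $a^{(j)}$ and $p^{(j)}$ such that the ideals $\mathfrak{a}_{j} = I(v,a^{(j)}) \cap I(a^{(j)}\eps,p^{(j)})$ satisfy
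\[
\dim R/(\mathfrak{a}_{1}+...+\mathfrak{a}_{j}) \leq d-j(n-2) \qquad \text{for } 1 \leq j \leq m.
\]
For $j = m$, the right-hand side is negative. So there are $r_{j} \in \mathfrak{a}_{j}$ with $r_{1}+...+r_{m} = 1$, and hence there are $c_{j} \in R$ with $c_{1}r_{1}^{6}+...+c_{m}r_{m}^{6} = 1$.

We set $b_{j} = c_{1}r_{1}^{6}+...+c_{j}r_{j}^{6}$, so that $b_{0} = 0$, $b_{m} = 1$ and $b_{j} \equiv b_{j-1} \bmod r_{j}^{6}$. By Proposition \ref{Step}, five transvections transform $v\eps(b_{j-1})$ into $v\eps(b_{j})$. Hence $5m$ transvections transform $v$ into $vg$. By Lemma \ref{Count}, the number of elementary matrices used is at most
\[
60(n-1)m \leq 60(n-1)+60\,\frac{n-1}{n-2}\,d \leq 60(n+2d). \qedhere
\]
\end{proof}

The dependence on $n$ and $d$ cannot be improved. To see this, we regard a word in elementary matrices as a path in $\mathbb{R}^{n} \setminus 0$, much as broken geodesics are used in Morse theory.

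\begin{Prop}\label{Lower}
Let $n \geq 3$, $d \geq 0$ and $R = \mathbb{Q}[x_{1},...,x_{d}]$. If $e_{1}E_{n}(R) = e_{1}E_{n}(R)^{\leq L}$, then $L \geq \max(n,d-n+3)$. In particular, $L > (n+d)/3$.
\end{Prop}

\begin{proof}
An elementary operation changes only one entry, so the row $(2,...,2)$ shows that $L \geq n$. To prove that $L \geq d-n+3$, we may therefore assume that $d \geq n-1$. We set $k = \lfloor (d-1)/(n-2) \rfloor \geq 1$ and $m = k(n-2)$, so that $d-n+2 \leq m \leq d-1$. It suffices to show that $L > m$.

Let $M = (S^{n-2})^{k}$. For $j \geq 1$, the manifold $S^{n-2} \times \mathbb{R}^{j}$ is diffeomorphic to an open subset of $\mathbb{R}^{n-2+j}$. By induction, $M \times \mathbb{R}$ embeds into $\mathbb{R}^{m+1}$. We may thus regard $M$ as a submanifold of the interior of a closed ball $B \subset \mathbb{R}^{d}$.

Let $Y = \mathbb{R}^{n} \setminus 0$, let $\mathcal{P}$ be the space of paths in $Y$ starting at $e_{1}$ and let $q: \mathcal{P} \rightarrow Y$ be the endpoint fibration. Its fiber $\Omega = q^{-1}(e_{1})$ is homotopy equivalent to $\Omega S^{n-1}$ and is path-connected. By the Bott--Samelson theorem \cite{BS}, the ring $H_{\ast}(\Omega,\mathbb{Z})$ is the tensor algebra on a spherical class $\xi$ of degree $n-2$. Multiplying loops, we obtain a map $\phi: M \rightarrow \Omega$ with $\phi_{\ast}[M] = \xi^{k} \neq 0$. As $\mathcal{P}$ is contractible, $\phi$ extends to a map $F: B \rightarrow \mathcal{P}$. We set $f = q \circ F$, so that $f = e_{1}$ on $M$.

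Since $B$ is contractible, $f$ is the first row of a null-homotopic map $B \rightarrow SL_{n}(\mathbb{R})$. Such a map is a product of elementary matrices with continuous entries (cf. \cite[\S 7]{M}). Approximating these entries by polynomials with rational coefficients, we obtain a row $v \in e_{1}E_{n}(R)$ with $|v-f| < |f|$ on $B$. Then $v$ maps $M$ into the open ball $Y_{0} \subset Y$ with center $e_{1}$ and radius $1$. Let $F'(x)$ be the path $F(x)$ followed by the segment from $f(x)$ to $v(x)$. Then $F': B \rightarrow \mathcal{P}$ lifts $v$, and $F'|_{M}$ is homotopic to $\phi$ inside $q^{-1}(Y_{0})$. The inclusion $\Omega \subset q^{-1}(Y_{0})$ is a homotopy equivalence, so $F'|_{M}: M \rightarrow q^{-1}(Y_{0})$ is non-zero on $H_{m}$.

By assumption, $v = \pi \circ c$ for a polynomial map $c: B \rightarrow \mathbb{R}^{L}$ and a map of the form
\[
\pi: \mathbb{R}^{L} \rightarrow Y, \qquad \pi(t) = e_{1}\,e_{i_{1}j_{1}}(t_{1}) \cdots e_{i_{L}j_{L}}(t_{L}).
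\]
The paths $s \mapsto \pi(st)$ define a lift $\tilde{\pi}: \mathbb{R}^{L} \rightarrow \mathcal{P}$ of $\pi$. The two lifts $F'$ and $\tilde{\pi} \circ c$ of $v$ are homotopic through lifts of $v$, because $B$ is contractible and $\Omega$ is path-connected. Therefore $F'|_{M}: M \rightarrow q^{-1}(Y_{0})$ factors up to homotopy through $\pi^{-1}(Y_{0})$. This open subset of $\mathbb{R}^{L}$ thus has non-zero homology in degree $m \geq 1$, which forces $L > m$.

Finally, $3L \geq 2n+(d-n+3) > n+d$.
\end{proof}

We now turn to Chevalley groups.

\begin{Thm}\label{Chevalley}
Let $\Phi$ be an irreducible root system of rank $\geq 2$. There is a constant $C(\Phi)$ such that
\[
E(\Phi,R) \subset G_{\gamma}(R) \cdot E(\Phi,R)^{\leq C(\Phi)(d+1)}
\]
for every long root $\gamma$ and every Noetherian ring $R$ of dimension $\leq d$. If $\Phi \neq G_{2}$, the right-hand side is equal to $\tilde{E}(\Phi,R)$.
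\end{Thm}

\begin{proof}
In this proof, we say that an element has bounded length if it is a product of at most $C(d+1)$ root elements, where $C$ depends only on $\Phi$. The long roots form one orbit under the Weyl group, so it suffices to prove the theorem for one long root of our choice.

We start with an observation. If $g$ is a product of matrices in $SL_{n}(R)$ each of which has a zero in its first row, then $e_{1}g \in e_{1}E_{n}(R)$. Indeed, a zero entry of a unimodular row can be turned into $1$ by elementary operations, so such a row lies in $e_{1}E_{n}(R)$. Moreover, the set of all $g$ with $e_{1}g \in e_{1}E_{n}(R)$ is closed under products, because $E_{n}(R)$ is normal. In $G(A_{2},R) = SL_{3}(R)$ and in $G(C_{2},R) = Sp_{4}(R)$, the first row of an element of any $G_{\alpha}(R)$ has at most two non-zero entries. Hence the observation applies to all elements of $\tilde{E}(A_{2},R)$ and of $\tilde{E}(C_{2},R)$.

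\medskip\noindent
\emph{The case $\Phi = A_{2}$.} Let $g \in \tilde{E}(A_{2},R)$. By the observation and Theorem \ref{Rows}, we have $e_{1}g = e_{1}\sigma$ with $\sigma$ of bounded length. Then
\[
g\sigma^{-1} = \begin{pmatrix} 1 & 0 \\ c & h \end{pmatrix} = \begin{pmatrix} 1 & 0 \\ 0 & h \end{pmatrix}\begin{pmatrix} 1 & 0 \\ h^{-1}c & 1 \end{pmatrix}
\]
with $h \in SL_{2}(R)$, and the last factor is a product of two elementary matrices.

\medskip\noindent
\emph{The case $\Phi = C_{2} = B_{2}$.} We apply Lemma \ref{Transfer} to the inclusion $Sp_{4} \subset SL_{4}$, the scheme $X = \mathbb{A}^{4} \setminus 0$ of unimodular rows and $o = e_{1}$. To check the transitivity, let $P$ be a polynomial ring over $\mathbb{Z}$ and let $v \in \Um_{4}(P)$. Then $v$ belongs to a hyperbolic pair. The orthogonal complement of this pair is free of rank $2$ by Theorem \ref{Known} a) and hence hyperbolic. So $v$ is the first row of a symplectic matrix, as required.

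Now let $g \in \tilde{E}(C_{2},R)$. By the observation, Theorem \ref{Rows} for $n = 4$ and Lemma \ref{Transfer}, we have $e_{1}g = e_{1}\sigma$ with $\sigma \in E(C_{2},R)$ of bounded length. The stabilizer of $e_{1}$ in $Sp_{4}(R)$ is the product of $G_{\gamma}(R)$, for a long root $\gamma$, with three root subgroups. It contains $g\sigma^{-1}$, which proves the claim.

\medskip\noindent
\emph{The case of rank $\geq 3$.} We prove the statement about $\tilde{E}(\Phi,R)$ by induction on the rank. The Dynkin diagram has an end node $\alpha$ which is joined to its neighbour $\beta$ by a simple edge. Let $J$ and $K$ be as in Lemma \ref{Rank}. Then $\Phi_{K}$ is of type $A_{2}$, and $\Phi_{J}$ is irreducible of rank $\geq 2$ and not of type $G_{2}$. As $\alpha$ and $\beta$ have the same length, the long roots of $\Phi_{J}$ are long in $\Phi$.

The groups $\tilde{E}_{K}$ and $\tilde{E}_{J}$ are the images of $\tilde{E}(\Phi_{K},R)$ and $\tilde{E}(\Phi_{J},R)$ in $G(\Phi,R)$. Every root element for $\Phi_{K}$ lies in $U_{K}^{+}U_{K}^{-}$. By the case $A_{2}$, the hypothesis of Lemma \ref{Rank} therefore holds with $m = C(A_{2})(d+1)$, where we take $C(A_{2})$ to be an integer. It follows that
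\[
\tilde{E}(\Phi,R) = \tilde{E}_{J} \cdot E(\Phi,R)^{\leq |\Phi| m}.
\]
We conclude by applying the induction hypothesis to $\Phi_{J}$.

\medskip\noindent
\emph{The case $\Phi = G_{2}$.} We deduce this from the case $B_{3}$ by means of the following facts on octonions, for which we refer to \cite[\S 3]{Pe} and \cite[Section 2]{AHW}. For a projective $R$-module $M$ of rank $3$ with a trivialization of its determinant, the Zorn algebra $Zorn(M)$ consists of the matrices
\[
\begin{pmatrix} a & u \\ u^{\ast} & b \end{pmatrix}, \qquad a,b \in R, \quad u \in M, \quad u^{\ast} \in M^{\vee}.
\]
Its norm is $N = ab+u^{\ast}(u)$, and we write $\langle -,- \rangle$ for the polar form of $N$. Let $O_{R} = Zorn(R^{3})$ and $z_{0} = diag(1,0)$.

\begin{itemize}
\item The group $G(G_{2},R)$ is the automorphism group of $O_{R}$. The stabilizer of $z_{0}$ is the subgroup $SL_{3}(R)$ belonging to the long roots, which acts in the natural way on $u$ and $u^{\ast}$.
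\item If $z \in O_{R}$ satisfies $N(z) = 0$ and $\langle z,1 \rangle = 1$, then $z$ is an idempotent. Its Peirce decomposition gives an isomorphism $O_{R} \cong Zorn(M)$, for some $M$ as above, which sends $z$ to $diag(1,0)$.
\item The group $G(B_{3},-) = Spin_{7}$ acts on $O$ by isometries fixing $1$, and the action of $G(G_{2},-)$ factors through a homomorphism $\rho: G(G_{2},-) \rightarrow G(B_{3},-)$. The subgroups $SL_{2}$ for the long roots $\epsilon_{i}-\epsilon_{j}$ of $B_{3}$ act as the corresponding subgroups of $SL_{3}$.
\end{itemize}

We turn these actions into right actions by taking inverses. Let $X$ be the scheme of pairs $(z,y)$ of octonions with
\[
N(z) = 0, \qquad \langle z,1 \rangle = 1, \qquad N(y) = 1, \qquad \langle y,1 \rangle = \langle y,z \rangle = 0.
\]
It carries an action of $G(B_{3},-)$. For $z = z_{0}$, the conditions on $y$ say that $y$ has zero diagonal and that its other entries satisfy $u^{\ast}(u) = 1$. Let $o = (z_{0},y_{0})$, where $y_{0}$ is given by the third basis vector and its dual. The stabilizer of $o$ in $G(G_{2},R)$ is $SL_{2}(R) = G_{\gamma}(R)$ for a long root $\gamma$. The point $o$ is also fixed by the subgroup $G_{\gamma'}(R)$ of $G(B_{3},R)$, where $\gamma' = \epsilon_{1}-\epsilon_{2}$.

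Let $P$ be a polynomial ring over $\mathbb{Z}$ and let $(z,y) \in X(P)$. The module $M$ attached to $z$ is free by Theorem \ref{Known} a), so an automorphism of $O_{P}$ moves $z$ to $z_{0}$. After this, $y$ is given by a pair $(u,u^{\ast})$ with $u^{\ast}(u) = 1$. The kernel of $u^{\ast}$ is free as well, so an element of $SL_{3}(P)$ moves $y$ to $y_{0}$. Hence Lemma \ref{Transfer} applies to $\rho$, $X$ and $o$.

Now let $g \in E(G_{2},R)$. By Theorem \ref{Known} b), the elements $\rho(x_{\alpha}(t))$ lie in $E(B_{3},\mathbb{Z}[t])$, and so $\rho(g) \in E(B_{3},R)$. By the case $B_{3}$, we can write $\rho(g) = h\sigma'$ with $h \in G_{\gamma'}(R)$ and $\sigma'$ of bounded length. Then $o \cdot g = o \cdot \sigma'$. By Lemma \ref{Transfer}, this point equals $o \cdot \sigma$ for some $\sigma \in E(G_{2},R)$ of bounded length. Thus $g\sigma^{-1}$ fixes $o$ and lies in $G_{\gamma}(R)$.
\end{proof}

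\begin{Rem}
The factor $G_{\gamma}(R)$ cannot be omitted, as the example $SL_{3}(\mathbb{C}[x])$ of \cite{vdK} shows. Theorem \ref{Rows} is false for $n = 2$. Otherwise $SL_{2}(\mathbb{C}[x])$ would be boundedly generated by elementary matrices, and then so would be $SL_{3}(\mathbb{C}[x])$ by Theorem \ref{Chevalley}.
\end{Rem}

The remaining two theorems of the introduction are now easy consequences. For a subsystem $\Delta \subset \Phi$, we also write $G(\Delta,R)$ for the image of this group in $G(\Phi,R)$.

\begin{Kor}\label{Reduction}
Let $\Phi$ be irreducible of rank $\geq 2$, let $\Delta \subset \Phi$ be a subsystem containing a long root and let $R$ be a Noetherian ring of dimension $\leq d$. Then
\[
G(\Delta,R) \cdot E(\Phi,R) = G(\Delta,R) \cdot E(\Phi,R)^{\leq C(\Phi)(d+1)}.
\]
In particular, the following are equivalent:
\begin{itemize}
\item[a)] The map $K_{1}(\Delta,R) \rightarrow K_{1}(\Phi,R)$ is surjective.
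\item[b)] We have $G(\Phi,R) = G(\Delta,R) \cdot E(\Phi,R)^{\leq L}$ for some $L$.
\item[c)] The equality in b) holds for $L = C(\Phi)(d+1)$.
\end{itemize}
\end{Kor}

\begin{proof}
We apply Theorem \ref{Chevalley} to a long root $\gamma \in \Delta$. Since $G_{\gamma}(R) \subset G(\Delta,R)$, this gives the first statement. Condition a) means that $G(\Phi,R) = G(\Delta,R) \cdot E(\Phi,R)$, so it implies c). The implications from c) to b) and from b) to a) are clear.
\end{proof}

\begin{Kor}\label{Products}
Let $n \geq 3$ and $d \geq 0$. There is a matrix $\Theta \in E_{n}(\mathbb{Z}[t_{1},...,t_{N}])$, for some $N$, such that
\[
v \cdot E_{n}(R) = \{v\,\Theta(c) \mid c \in R^{N}\}
\]
for every Noetherian ring $R$ of dimension $\leq d$ and every $v \in \Um_{n}(R)$. Consequently, if $A = \prod_{\lambda} R_{\lambda}$ is a product of Noetherian rings of dimension $\leq d$, then the natural map
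\[
\Um_{n}(A)/E_{n}(A) \rightarrow \prod_{\lambda} \Um_{n}(R_{\lambda})/E_{n}(R_{\lambda})
\]
is bijective.
\end{Kor}

\begin{proof}
We write down the list of all pairs $(i,j)$ with $i \neq j$ exactly $60(n+2d)$ times in succession. Let $\Theta$ be the product of the corresponding elementary matrices, with independent indeterminates as parameters. Setting some parameters equal to $0$, we see that every element of $E_{n}(R)^{\leq 60(n+2d)}$ is a value of $\Theta$. So the first statement follows from Theorem \ref{Rows}.

The natural map is surjective, because $\Um_{n}(A) = \prod_{\lambda} \Um_{n}(R_{\lambda})$. If $v = (v_{\lambda})$ and $w = (w_{\lambda})$ have the same image, we choose $c_{\lambda} \in R_{\lambda}^{N}$ with $w_{\lambda} = v_{\lambda}\Theta(c_{\lambda})$. Then $c = (c_{\lambda})$ lies in $A^{N}$, and $w = v\,\Theta(c)$ with $\Theta(c) \in E_{n}(A)$. Hence the map is injective.
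\end{proof}

\end{document}
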